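\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\K}{\mathbf K}
\newcommand{\LL}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\title{Exit distributions of diffusions with singular drift and the Dirichlet problem in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
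\maketitle

\noindent\textbf{Abstract:}
We prove that, in every bounded open set, the exit distribution of Brownian motion with a measure-valued Kato class drift is equivalent to harmonic measure. The density has moments of all positive and negative orders, with bounds that depend on the set only through its diameter. The same holds for a diffusion with H\"older coefficients perturbed by any adapted process whose conditional increments are at most $\sqrt t$ times a Dini modulus, and the Dini condition is sharp. Girsanov's theorem is not available in either case. As applications, we solve the Dirichlet problem for elliptic operators with measure coefficients in every bounded domain, for data in $L^p$ of harmonic measure with any $p>1$, and we show that the divergence and non-divergence form operators with the same H\"older matrix have equivalent elliptic measures.

\vspace{3mm}
\noindent\textbf{Key Words:} Dirichlet problem; harmonic measure; singular drift; Kato class; absolute continuity.

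\vspace{3mm}
\noindent\textbf{AMS Mathematics Subject Classification:} Primary 60J45; Secondary 60H30, 31B05, 35J25.

\section{Introduction}

Let $D$ be a bounded domain in $\Rd$, with no assumption on its boundary, and let $\mu_1,\dots,\mu_d,\nu,\rho$ be signed measures in the Kato class $\K_{d,1}$. This paper is about the problem
\begin{equation}\label{bvp}
\left\{\begin{aligned}
&\mathcal Au:=\tfrac12\Delta u+\mu\cdot\nabla u+\nu u=-\rho&&\text{in }D,\\
&u=\varphi&&\text{on }\partial D,
\end{aligned}\right.
\end{equation}
and about the measure on $\partial D$ that represents its solutions. When $\nu=0$, this measure is the exit distribution of the Brownian motion with drift $\mu$ constructed by Bass and Chen \cite{BC}. We ask whether it is equivalent to the classical harmonic measure $\omega_D^x$.

Yang and Zhang \cite{YZ} solved \eqref{bvp} probabilistically for $C^{1,1}$ domains and $C^{1,\alpha}$ data, with uniqueness for measures in the smaller class $\K_{d,1-\alpha}$. They rely on the heat kernel estimates of Kim and Song \cite{KS1}, who also obtained Green function estimates in Lipschitz domains \cite{KS2}. If $\mu=b\,dx$ with $|b|^2\in\K_{d,2}$, our question is answered by Girsanov's theorem. For drifts given by functions, two-sided comparisons of harmonic measures are due to Cranston and Zhao \cite{CrZ} in Lipschitz domains and to Ifra and Riahi \cite{IR} in $C^{1,1}$ domains. Mourgoglou \cite{Mo} treats boundary continuity in general open sets when $|b|^2$ is in a Stummel--Kato class.

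A second line of work concerns drifts that are bounded by $C/\dist(\cdot,\partial D)$ and satisfy a Carleson condition \cite{HL,KP}. Akman and Hofmann \cite{AH} have recently carried it to uniform domains with the capacity density condition; see also \cite{MP} for divergence-free drifts. Their class of drifts neither contains nor is contained in ours. On the probabilistic side, Peres and Sousi \cite{PS} proved that adding a deterministic $\frac12$-H\"older function to Brownian motion changes the probability of hitting a closed set by at most a constant factor. That result does not say where the set is first hit.

These methods do not reach a measure-valued drift in a general domain. If $\mu\neq0$ is singular, the law of the process is not absolutely continuous with respect to Wiener measure. In a general domain there is no boundary Harnack principle and no $3G$ inequality, harmonic measure need not be doubling, and a path can come close to the boundary with almost no chance of hitting it.

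We show that the conclusion of Girsanov's theorem nevertheless holds for the exit point. Our main result, Theorem \ref{main}, states that for every bounded open set $D$ and every $q<\infty$,
\begin{equation}\label{intro}
P_x(X_{\tau_D}\in d\xi)=k(\xi)\,\omega_D^x(d\xi),\qquad \int_{\partial D}(k^q+k^{-q})\,d\omega_D^x\le C,
\end{equation}
where $C$ depends on $x$ and $D$ only through $\diam D$. We prove this for Brownian motion with a drift in $\K_{d,1}$. We also prove it for $X=x+W+A$, where $W$ is a Brownian motion and $A$ is \emph{any} continuous adapted process such that
\[
E\big[|A_t-A_s|\,\big|\,\F_s\big]\le r\eta(r)\quad(0\le t-s\le r^2\le1),\qquad\int_0^1\frac{\eta(r)}r\,dr<\infty ,
\]
with $\eta$ nondecreasing. Such an $X$ need not be a Markov process or a semimartingale. Bounds of this type, with $\eta$ a power, are the usual a priori estimates for equations with distributional drift (see e.g.\ \cite{ART}). In this second case we also allow a H\"older continuous diffusion matrix $a$. The integral condition is sharp: if it fails, and $\eta$ is mildly regular, then $X$ can hit a polar set (Theorem \ref{sharp}).

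There are three main consequences. First, for any adapted $A$ with locally $\beta$-H\"older paths, $\beta>\frac12$, the exit distribution of $W+A$ is absolutely continuous with respect to harmonic measure (Corollary \ref{holder}). Second, $\dv(a\nabla)$ and $\sum a_{ij}\partial_{ij}$ have equivalent elliptic measures in every bounded open set (Corollary \ref{divform}). Third, under the gauge hypothesis of \cite{YZ}, problem \eqref{bvp} is uniquely solvable in every bounded domain for all $\varphi\in L^p(\omega_D^x)$, $p>1$, and continuous data are attained at all Wiener regular points (Theorem \ref{dirichlet}).

The proof has two steps. We first show that in a set of small volume, whatever its shape, the two exit distributions are close in total variation. For this we decompose a bounded harmonic function into dyadic frequencies. The piece at scale $r$ is controlled by the probability of leaving the set within time $r^2$. Summed along the path in time steps $r^2$, these probabilities have bounded expectation, because there is only one first exit. We then apply this estimate to the level regions of a positive harmonic function, all but boundedly many of which have small volume, and obtain \eqref{intro}. The use of such level regions goes back to Cranston and McConnell \cite{CM}.

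Section 2 fixes the hypotheses and Section 3 contains the analytic estimates. The two steps above occupy Sections 4 and 5. Problem \eqref{bvp} is solved in Section 6, and Section 7 proves sharpness.

\section{Framework}

Let $d\ge2$, $0<\alpha<1$ and $\Lambda\ge1$. Let $a$ be a symmetric matrix function on $\Rd$ with
\begin{equation}\label{coef}
\Lambda^{-1}I\le a\le\Lambda I,\qquad|a(y)-a(z)|\le\Lambda|y-z|^\alpha .
\end{equation}
Put $\LL=\frac12\sum a_{ij}\partial_{ij}$, and let $(Y,\PP_y)$ be the diffusion generated by $\LL$. A $C^2$ function $h$ is called \emph{harmonic} if $\LL h=0$. We write $\tau_U$ for the first time $t\ge0$ at which the process under consideration is outside the open set $U$. For bounded $U$ let
\[
H_Uf(y)=\EE_yf(Y_{\tau_U})=\int f\,d\omega_U^y .
\]
The volume of $U$ is $|U|$, and $\av_Uf=|U|^{-1}\int_Uf$.

We use the following classical facts. The process $Y$ has a transition density satisfying
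\begin{equation}\label{gauss}
c_2^{-1}t^{-d/2}e^{-c_2|y-z|^2/t}\le\mathsf p(t,y,z)\le c_2t^{-d/2}e^{-c_1|y-z|^2/t},\qquad0<t\le1
\end{equation}
(see e.g.\ \cite{MPZ}). If $h$ is harmonic in $B(y,2r)$ and $r\le3$, then by \cite[Corollary 6.3 and Theorem 9.20]{GT}
\begin{equation}\label{schauder}
r^{2+\alpha}[\nabla^2h]_{C^\alpha(B(y,r))}\le C\av_{B(y,2r)}|h| .
\end{equation}
If $U$ is bounded and smooth, $f$ is continuous and $\lambda\ge0$, then $v(y)=\EE_y[e^{-\lambda\tau_U}f(Y_{\tau_U})]$ belongs to $C(\Rd)\cap C^2(U)$ and $\LL v=\lambda v$ in $U$. This follows from \cite[Theorem 6.13]{GT} and It\^o's formula.

Now let $X$ be a continuous adapted process on a space $(\Omega,\F,\F_t,P)$ satisfying the usual conditions. Stopping times denoted by $\sigma$ are always finite. We write $E^\sigma$ and $P^\sigma$ for conditioning on $\F_\sigma$, and $\tau_U^\sigma=\inf\{t\ge\sigma:X_t\notin U\}$.

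\begin{dfn}
The process $X$ satisfies \emph{condition} (D) if $X=X_0+M+A$, where $M$ is a continuous local martingale with $M_0=0$ and $d\langle M^i,M^j\rangle_t=a_{ij}(X_t)\,dt$, and
\begin{equation}\label{D}
E\big[|A_t-A_s|\,\big|\,\F_s\big]\le r\eta(r)\qquad\text{whenever }0\le t-s\le r^2\le1,
\end{equation}
for a nondecreasing function $\eta$ with $\int_0^1\eta(r)\,dr/r<\infty$.
\end{dfn}

\begin{rem}
We use \eqref{D} only through its consequence
\begin{equation}\label{D2}
E^\sigma|A_{\sigma'}-A_\sigma|\le2r\eta(r)\qquad\text{for stopping times }\sigma\le\sigma'\le\sigma+r^2 .
\end{equation}
Indeed, $E^\sigma|A_{\sigma+\theta}-A_\sigma|\le r\eta(r)$ if $\theta\in[0,r^2]$ is $\F_\sigma$-measurable. This is clear for countably valued $\sigma$ and $\theta$. In general, approximate $\sigma$ from above and $\theta$ from below and use Fatou's lemma. Applying this at $\sigma$ and at $\sigma'$, with the endpoint $\sigma+r^2$, gives \eqref{D2}.
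\end{rem}

For $d\ge3$ and $0<\beta\le2$, a signed Radon measure $\zeta$ belongs to $\K_{d,\beta}$ if
\[
M_\zeta^\beta(r):=\sup_x\int_{B(x,r)}|x-y|^{\beta-d}\,|\zeta|(dy)\to0\qquad(r\to0).
\]

\begin{dfn}
The process $X$ satisfies \emph{condition} (K) if $d\ge3$, $a=I$, and $(X,P_x)$ is the strong Markov process $X=x+W+A$ of \cite{BC} with drift $\mu=(\mu_1,\dots,\mu_d)$, where the $\mu_i\in\K_{d,1}$ have compact support.
\end{dfn}

Compact support is no restriction for questions about bounded sets. Under (K), the transition density of $X$ also satisfies \eqref{gauss} \cite[Theorem 3.14]{KS1}. By the strong Markov property it follows that
\begin{equation}\label{max}
P_x\Big(\sup_{s\le t}|X_s-x|\ge R\Big)\le Ce^{-cR^2/t},\qquad t\le1 .
\end{equation}
With $|\mu|=\sum_i|\mu_i|$, the Kato condition gives \cite{KS1}, for every $c>0$,
\begin{equation}\label{kato}
\Theta_c(t):=\sup_x\int_0^t\!\!\int s^{-(d+1)/2}e^{-c|x-y|^2/s}\,|\mu|(dy)\,ds\to0\qquad(t\to0).
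\end{equation}
We take the following from \cite[Section 3]{YZ}. Each compactly supported $\zeta\in\K_{d,2}$ has an associated continuous additive functional $A^\zeta$. It is the limit in probability, locally uniformly in $t$, of $\int_0^t\zeta_n(X_s)\,ds$, where the $\zeta_n$ are mollifications of $\zeta$. Its total variation is $A^{|\zeta|}$, we have $A^{f\zeta}=\int f(X)\,dA^\zeta$ for bounded Borel $f$, and
\[
E_xA_t^{|\zeta|}=\int_0^t\!\!\int\mathsf p(s,x,y)\,|\zeta|(dy)\,ds .
\]
The drift of $X$ is $A=(A^{\mu_1},\dots,A^{\mu_d})$.

Unless stated otherwise, constants $c,C$ depend only on $d,\alpha,\Lambda,\eta$ under (D), and on $d,\mu$ under (K).

\section{Preliminary results}

Put $r_j=2^{-j}$ for $j\ge0$. Fix $\psi\in C_c^\infty(B(0,1))$ with integral $1$ and with vanishing moments of orders one and two, and let $\psi_j=r_j^{-d}\psi(\cdot/r_j)$. Given a bounded continuous function $v$ on $\Rd$ and an initial index $k\ge0$, set
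\[
v_k=\psi_k*v,\qquad v_j=(\psi_j-\psi_{j-1})*v\quad(j>k).
\]
If $v$ is $C^2$ in an open set, then $\sum_{j\ge k}v_j$ converges to $v$ there in $C^2_{\rm loc}$. For $y\in\Rd$ let $S_i=B(y,6r_i)$ and
\[
\beta_k(y)=\av_{S_k}|v|,\qquad\beta_i(y)=\av_{S_i}|v-H_{S_i}v|\quad(i>k).
\]
For a smooth function $\phi$ we write $[\phi]_r=r|\nabla\phi|+r^3|\nabla^3\phi|$. The first lemma is a version of Campanato's iteration.

\begin{lem}\label{camp}
If $j\ge k$ and $|z-y|\le r_j$, then
\begin{equation}\label{camp1}
[v_j]_{r_j}(z)\le C\sum_{i=k}^j(r_j/r_i)^{2+\alpha}\beta_i(y).
\end{equation}
\end{lem}

\begin{proof}
For $j=k$, differentiate the kernel. Let $j>k$, and put $h_k=0$ and $h_i=H_{S_i}v$ for $i>k$. On $B(y,3r_j)$,
\[
v=(v-h_j)+\sum_{i=k+1}^j(h_i-h_{i-1}).
\]
The function $h_i-h_{i-1}$ is harmonic in $S_i$, and $\av_{S_i}|h_i-h_{i-1}|\le\beta_i+2^d\beta_{i-1}$. By \eqref{schauder}, it differs on $B(y,3r_j)$ from its quadratic Taylor polynomial at $y$ by at most $C(r_j/r_i)^{2+\alpha}(\beta_i+\beta_{i-1})$. So there is a polynomial $\mathsf q$ of degree at most two for which $\av_{B(y,3r_j)}|v-\mathsf q|$ is bounded by the right side of \eqref{camp1}. The kernel $\psi_j-\psi_{j-1}$ annihilates $\mathsf q$ and is supported in $B(0,2r_j)$. Differentiating it gives \eqref{camp1}.
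\end{proof}

For a bounded smooth open set $U$, define
\[
\pi_i(y)=\EE_y\exp(-\tau_U/r_i^2).
\]
Then $0<\pi_i\le1$, $\pi_i=1$ outside $U$, and $\LL\pi_i=r_i^{-2}\pi_i$ in $U$. No constant below depends on $U$.

\begin{lem}\label{weights}
Suppose that $v\in C(\Rd)\cap C^2(U)$ satisfies
\begin{equation}\label{adm}
|v|\le\pi_k\ \text{ on }\Rd,\qquad|\LL v|\le r_k^{-2}\pi_k\ \text{ in }U .
\end{equation}
Then $[v_j]_{r_j}(z)\le w_j(z')$ for $j\ge k$ and $|z-z'|\le2r_j$, where
\begin{equation}\label{wj}
w_j=Cr_j^2\sum_{i=k}^j(r_j/r_i)^\alpha\big(r_i^{-2}\pi_i+r_k^{-2}\pi_k\big).
\end{equation}
\end{lem}

\begin{proof}
Let $y=(z+z')/2$. Fix $k\le i\le j$, and write $S=S_i$ and $r=r_i$. By Lemma \ref{camp} it suffices to show
\begin{equation}\label{beta}
\beta_i(y)\le C\big(\pi_i+(r/r_k)^2\pi_k\big)(z').
\end{equation}
For $l\le i$, the Markov property at time $r^2$ and the lower bound in \eqref{gauss} give
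\begin{equation}\label{exc}
\pi_l(z')\ge e^{-1}\EE_{z'}\pi_l(Y_{r^2})\ge c\av_S\pi_l .
\end{equation}
This proves \eqref{beta} for $i=k$.

Let $i>k$, and put $G_Sf(x)=\EE_x\int_0^{\tau_S}f(Y_t)\,dt$. Dynkin's formula at $\tau_U\wedge\tau_S$, applied to $v$ and to $\pi_i$, shows that for $x\in S$
\begin{align*}
|v-H_Sv|(x)&\le2\PP_x(\tau_U<\tau_S)+r_k^{-2}G_S\pi_k(x),\\
\PP_x(\tau_U<\tau_S)&\le\EE_x\pi_i(Y_{\tau_U\wedge\tau_S})\le\pi_i(x)+r^{-2}G_S\pi_i(x).
\end{align*}
Moreover $\av_SG_Sf\le Cr^2\av_Sf$ for $f\ge0$. To see this, use $\int\mathsf p(t,x,x')\,dx\le C$ for $t\le r^2$. For $t>r^2$, use
\[
\EE_x[f(Y_t);t<\tau_S]\le C\,\PP_x(\tau_S>t-r^2)\av_Sf
\]
together with $\EE_x\tau_S\le Cr^2$. Hence $\beta_i(y)\le C\av_S(\pi_i+(r/r_k)^2\pi_k)$, and \eqref{exc} gives \eqref{beta}.
\end{proof}

The last lemma of this section is the second moment method. We write $\capa$ for Newtonian capacity.

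\begin{lem}\label{hit}
Assume {\rm(K)}. There is an integer $\ell\ge2$ such that, if $\ell r^2\le1$ and $K\subset\overline{B(y,6r)}$ is compact, then for all $z$
\[
r^{2-d}\capa(K)\,e^{-c_1|z-y|^2/2r^2}\le CP_z(X\text{ hits }K\text{ by time }\ell r^2).
\]
\end{lem}

\begin{proof}
Take $\ell\ge\max(2,16c_2/c_1)$ and $h=\ell r^2/2$. We may assume $\capa(K)>0$. For $\e<r$, mollifying the equilibrium measure gives a probability density $f$, supported in the $\e$-neighbourhood of $K$, with Newtonian energy at most $C/\capa(K)$. By \eqref{gauss}, $Z=\int_h^{2h}f(X_t)\,dt$ satisfies
\[
E_zZ\ge ch^{1-d/2}e^{-2c_2|z-y|^2/h},\qquad E_zZ^2\le Ch^{1-d/2}/\capa(K).
\]
Now use $P_z(Z>0)\ge(E_zZ)^2/E_zZ^2$, let $\e\to0$, and use the continuity of the paths.
\end{proof}

\section{Case for sets of small volume}

In this section we show that each of (D) and (K) implies the following property.

\medskip
\noindent{\bf(S)} \emph{For every $\e>0$ there is $\vartheta(\e)>0$ such that, for every bounded open $U$ with $|U|\le\vartheta(\e)$ and every stopping time $\sigma$, we have $\tau_U^\sigma<\infty$ a.s.\ and
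\[
\big|E^\sigma u(X_{\tau_U^\sigma})-u(X_\sigma)\big|\le\e
\]
for every continuous $u:\Rd\to[0,1]$ that is harmonic in $U$.}
\medskip

For a bounded stopping time $T$ put
\[
\mathcal E(\phi)=E\Big[\phi(X_T)-\phi(X_0)-\int_0^T\LL\phi(X_t)\,dt\Big].
\]
We first estimate this quantity at a single scale by freezing $A$ on short intervals, an idea familiar from stochastic sewing \cite{Le}.

\begin{lem}\label{onescale}
Assume {\rm(D)}, and let $r\le1$ with $\eta(r)\le1/16$. Let $\phi\in C_b^3(\Rd)$, and let $w$ be a bounded Borel function with $[\phi]_r(z)\le w(z')$ whenever $|z-z'|\le2r$. Then
\[
|\mathcal E(\phi)|\le C\eta(r)\Big(\|w\|_\infty+r^{-2}E\int_0^Tw(X_t)\,dt\Big).
\]
\end{lem}

\begin{proof}
Let $\sigma_0=0$ and
\[
\sigma_{n+1}=(\sigma_n+r^2)\wedge\inf\{t\ge\sigma_n:|M_t-M_{\sigma_n}|+|A_t-A_{\sigma_n}|\ge r\}.
\]
Then $\sigma_n\to\infty$ by continuity. For $t\in[\sigma_n,\sigma_{n+1}]$, both $X_t$ and $Z_t=X_{\sigma_n}+M_t-M_{\sigma_n}$ lie in the closed ball of radius $r$ about $X_{\sigma_n}$. The supremum $m_n$ of $[\phi]_r$ over this ball is $\F_{\sigma_n}$-measurable, and $m_n\le w(X_t)$ for these $t$.

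On $\{\sigma_n<T\}$ put $\sigma'=\sigma_{n+1}\wedge T$. By It\^o's formula,
\[
E^{\sigma_n}\Big[\phi(Z_{\sigma'})-\phi(X_{\sigma_n})-\frac12\int_{\sigma_n}^{\sigma'}\sum a_{ij}(X_t)\,\partial_{ij}\phi(Z_t)\,dt\Big]=0 .
\]
By \eqref{D2}, replacing $Z$ by $X$ here changes the left side by at most
\[
Cm_nE^{\sigma_n}\Big[r^{-1}|A_{\sigma'}-A_{\sigma_n}|+r^{-3}\int_0^{r^2}|A_{\sigma_n+t}-A_{\sigma_n}|\,dt\Big]\le C\eta(r)m_n .
\]
Summing over $n$ gives $|\mathcal E(\phi)|\le C\eta(r)E\sum_{\sigma_n<T}m_n$.

By \eqref{D2}, $P^{\sigma_n}(|A_{\sigma_{n+1}}-A_{\sigma_n}|\ge r/2)\le1/4$. By Doob's inequality, for a small $c$, the conditional probability that $M$ moves by $r/2$ within time $cr^2$ is at most $1/4$. Hence $E^{\sigma_n}(\sigma_{n+1}-\sigma_n)\ge cr^2/2$, and
\[
E\sum_{\sigma_n<T}m_n\le Cr^{-2}E\sum_{\sigma_n<T}\int_{\sigma_n}^{\sigma_{n+1}}w(X_t)\,dt\le Cr^{-2}E\int_0^{T+r^2}w(X_t)\,dt .\qedhere
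\]
\end{proof}

\begin{prp}\label{SD}
Condition {\rm(D)} implies {\rm(S)}, with $\vartheta$ depending only on $d,\alpha,\Lambda,\eta$.
\end{prp}

\begin{proof}
Let $\delta_m=\sum_{j\ge m}\eta(r_j)$, which tends to $0$. We show that there is $c_0>0$ such that, for large $m$ and $|U|\le c_0r_m^d$,
\begin{equation}\label{goal}
E\tau_U\le Cr_m^2,\qquad|Eu(X_{\tau_U})-Eu(X_0)|\le C\delta_m ,
\end{equation}
for any law of $X_0$. This is enough, because for $F\in\F_\sigma$ the process $X_{\sigma+\cdot}$ under $P(\cdot\,|F)$ has the same form as $X$ and satisfies \eqref{D2}. By exhausting $U$ from inside we may assume that it is smooth.

Let $T=n\wedge\inf\{t:\dist(X_t,U^c)\le1/n\}$, and define
\[
N_k=r_k^{-2}E\int_0^T\pi_k(X_t)\,dt,\qquad N^*=\sup_{k\ge m}N_k .
\]
If $\dist(y,U^c)\ge1/n$, then $\PP_y(\tau_U\le t)\le Cn^2t$ by Doob's inequality, so $\pi_k(y)\le Cn^2r_k^2$. Thus $N^*<\infty$.

Let $k\ge m$ and let $v$ satisfy \eqref{adm}. On $\{T>0\}$ the path stays in a fixed compact subset of $U$ up to time $T$, so $\mathcal E(v)=\sum_{j\ge k}\mathcal E(v_j)$. The functions \eqref{wj} satisfy
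\[
\|w_j\|_\infty\le C,\qquad r_j^{-2}E\int_0^Tw_j(X_t)\,dt=C\sum_{i=k}^j(r_j/r_i)^\alpha(N_i+N_k)\le CN^* .
\]
For $\delta_m\le1/16$, Lemmas \ref{weights} and \ref{onescale} therefore give
\begin{equation}\label{key}
|\mathcal E(v)|\le C_1\delta_m(1+N^*).
\end{equation}

Apply this first to $v=\pi_k$. Since $\LL\pi_k=r_k^{-2}\pi_k$ in $U$,
\[
N_k=E[\pi_k(X_T)-\pi_k(X_0)]-\mathcal E(\pi_k)\le1+C_1\delta_m(1+N^*).
\]
If $C_1\delta_m\le1/2$, taking the supremum over $k\ge m$ gives $N^*\le3$.

Choose $c_0$ so that $|U|\le c_0r_m^d$ implies $\PP_y(Y_{r_m^2}\in U)\le1/2$ for all $y$. Then $\pi_m\ge1/(2e)$ everywhere. So $ET\le6e\,r_m^2$, and $v=u/(2e)$ satisfies \eqref{adm} with $k=m$. Now \eqref{key} gives $|Eu(X_T)-Eu(X_0)|\le C\delta_m$. Letting $n\to\infty$ proves \eqref{goal}.
\end{proof}

The Kato condition bounds a sum over scales at each point, but gives no uniform Dini modulus. It needs a separate argument, which evaluates that sum at the exit point.

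\begin{prp}\label{SK}
Condition {\rm(K)} implies {\rm(S)}.
\end{prp}

\begin{proof}
By the strong Markov property we may take $\sigma=0$ and $X_0=x\in U$. Write $\tau=\tau_U$ and $\bar A=A^{|\mu|}$. Let $\ell r_m^2\le1$, and let $|U|\le c_0r_m^d$, with $c_0$ so small that $P_z(\tau>r_m^2)\le1/2$ for all $z$. Then $\tau<\infty$ a.s., and
\begin{equation}\label{low}
r_m^{-1}E_x\bar A_\tau\le2r_m^{-1}\sup_zE_z\bar A_{r_m^2}\le C\Theta_{c_1}(r_m^2).
\end{equation}

For $i>m$ let $K_i(y)=\overline{B(y,6r_i)}\setminus U$ and $\gamma_i(y)=r_i^{2-d}\capa K_i(y)$. The function $\gamma_i$ is upper semicontinuous and bounded by $C$. Apply Lemma \ref{camp} to $v=u$, with $k=m$. On $S_i$ we have $|u-H_{S_i}u|(z)\le\PP_z(\tau_U<\tau_{S_i})$, which is a.e.\ at most the equilibrium potential of $K_i(y)$. Averaging gives $\beta_i\le C\gamma_i$, while $\beta_m\le1$. Summing \eqref{camp1} over $j$, we obtain
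\begin{equation}\label{grad}
|\nabla u|\le Cr_m^{-1}+C\sum_{i>m}r_i^{-1}\gamma_i\qquad\text{in }U .
\end{equation}

Fix $i>m$ and put $r=r_i$. Cover $[0,\tau]$ by $[0,r^2]$ and the intervals $[(n+1)r^2,(n+2)r^2]$ with $n\ge0$ and $nr^2<\tau$. By \eqref{gauss} and Lemma \ref{hit},
\[
E_z\int_{r^2}^{2r^2}\gamma_i(X_s)\,d\bar A_s\le Cr^{2-d}\int P_z(X\text{ hits }K_i(y)\text{ by time }\ell r^2)\,|\mu|(dy).
\]
Let $n(y)$ be the number of $n\ge0$ such that $nr^2<\tau$ and $X$ hits $K_i(y)$ during $[nr^2,(n+\ell)r^2]$. The Markov property at the times $nr^2$ gives
\[
E_x\int_0^\tau\gamma_i(X_s)\,d\bar A_s\le CE_x\bar A_{r^2}+Cr^{2-d}\int E_x[n(y)]\,|\mu|(dy).
\]
The set $K_i(y)$ cannot be hit before $\tau$. Hence $n(y)\le\ell$, and $n(y)=0$ unless $X$ visits $\overline{B(y,6r)}$ during $[\tau,\tau+\ell r^2]$. By the strong Markov property and \eqref{max},
\[
E_x[n(y)]\le CE_x\exp(-c|X_\tau-y|^2/r^2),
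\]
where we may take $c\le c_1$. Now
\[
\sum_{i>m}r_i^{-1}E_x\bar A_{r_i^2}+\sup_\xi\sum_{i>m}r_i^{1-d}\int e^{-c|\xi-y|^2/r_i^2}\,|\mu|(dy)\le C\Theta_c(r_m^2).
\]
For the first sum, use $\sum_{r_i^2\ge s}r_i^{-1}\le2s^{-1/2}$. For the second, compare the $i$th term with the part $r_i^2\le s\le4r_i^2$ of the integral in \eqref{kato}. Combining these bounds with It\^o's formula, \eqref{low} and \eqref{grad}, we get
\[
|E_xu(X_\tau)-u(x)|\le E_x\int_0^\tau|\nabla u|(X_s)\,d\bar A_s\le C\Theta_c(r_m^2).
\]
The right side tends to $0$ as $m\to\infty$.
\end{proof}

\section{Case for general open sets}

Up to Theorem \ref{main} we use only property (S). Fix $p>1$, and let $X_0=x\in D$. We shall prove, for Borel $f\ge0$, the inequalities
\begin{align}
\big(H_Df(X_\sigma)\big)^p&\le CE^\sigma f^p(X_{\tau_D^\sigma}),\label{I1}\\
E\big[e_{\tau_D}f^{1/p}(X_{\tau_D})\big]&\le C\big(H_Df(x)\big)^{1/p}.\label{I2}
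\end{align}
Here $e_t$ is a positive continuous weight with $Ee_{\tau_D}<\infty$. It equals $1$ except in Section 6.

\begin{rem}\label{approx}
Suppose that the times $\tau_D^\sigma$ are finite. Then it suffices to prove \eqref{I1} and \eqref{I2} for positive continuous $f$ and for smooth open sets $D_n\Subset D$ increasing to $D$, with $C$ independent of $n$. Indeed, the exit times and exit points of both processes converge, so the inequalities pass to $D$. They are preserved by bounded pointwise limits in $f$, and then by increasing limits. We may therefore assume that $u=H_Df$ is positive and continuous on $\overline D$, and harmonic in $D$.
\end{rem}

For such a function $u$ and for $R\ge4$, define
\[
U_j=\{y\in D:R^{j-1}<u(y)<R^{j+1}\},\qquad j\in\mathbb Z .
\]
Call $j$ \emph{good} if $|U_j|\le\vartheta(\frac1{4R})$, and \emph{bad} otherwise. Each point lies in at most two of the $U_j$, so the number $N$ of bad indices satisfies
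\begin{equation}\label{bad}
N\le2|D|/\vartheta(\tfrac1{4R}).
\end{equation}
For good $j$, apply (S) to a continuous extension of $R^{-j-1}u|_{\overline{U_j}}$. This gives
\begin{equation}\label{good}
\big|E^\sigma u(X_{\tau_{U_j}^\sigma})-u(X_\sigma)\big|\le R^j/4\qquad\text{on }\{X_\sigma\in U_j\}.
\end{equation}
Let $\Gamma_j^\sigma=\{X_\sigma\in D,\ R^j\le u(X_\sigma)<R^{j+1}\}$.

\begin{lem}\label{lower}
Suppose that $R^{p-1}\ge4$ and that the times $\tau_D^\sigma$ are finite. Suppose also that there is $\kappa\in(0,\frac12]$ such that, for every bad $j$ and every $\sigma$,
\begin{equation}\label{nd}
E^\sigma u(X_{\tau_{U_j}^\sigma})\ge R^{j-1}+\kappa R^j\qquad\text{on }\Gamma_j^\sigma .
\end{equation}
Then $E^\sigma u^p(X_{\tau_D^\sigma})\ge(2\kappa)^N\big(\frac\kappa{2R}\big)^pu^p(X_\sigma)$ on $\{X_\sigma\in D\}$.
\end{lem}

\begin{proof}
Put $\kappa_j=\frac12$ for good $j$ and $\kappa_j=\kappa$ for bad $j$. By \eqref{good}, inequality \eqref{nd} holds for every $j$ with $\kappa_j$ in place of $\kappa$. Let $b_j$ be the number of bad indices that are at least $j$. We prove by downward induction on $j$ that, for all $\sigma$,
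\[
E^\sigma u^p(X_{\tau_D^\sigma})\ge(2\kappa)^{b_j}(\kappa/2)^pR^{jp}\qquad\text{on }\Gamma_j^\sigma .
\]
For large $j$ the event is empty. For the inductive step, work on $\Gamma_j^\sigma$ and write $\tau=\tau_D^\sigma$, $\sigma'=\tau_{U_j}^\sigma$ and $F=\{\sigma'<\tau,\ u(X_{\sigma'})=R^{j+1}\}\subset\Gamma_{j+1}^{\sigma'}$. Then $u(X_{\sigma'})-R^{j-1}\le R^{j+1}1_F+u(X_\tau)$, so
\[
\kappa_jR^j\le R^{j+1}P^\sigma(F)+E^\sigma u(X_\tau).
\]
Where $E^\sigma u(X_\tau)\ge\kappa_jR^j/2$, Jensen's inequality gives the claim. Elsewhere $P^\sigma(F)\ge\kappa_j/(2R)$. There the induction hypothesis at $\sigma'$ gives the claim, because $R^p\kappa_j/(2R)\ge2\kappa_j$.
\end{proof}

The next lemma handles the bad indices.

\begin{lem}\label{nondeg}
For $\delta,R_0>0$ there is $\kappa=\kappa(\delta,R_0)\in(0,\frac12]$, depending otherwise only on $d$ and $\vartheta$, with the following property. If $U$ is open, $\diam U\le R_0$ and $0\le f\le1$ is Borel, then $\tau_U^\sigma<\infty$ a.s.\ and
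\[
E^\sigma f(X_{\tau_U^\sigma})\ge\kappa\qquad\text{on }\{H_Uf(X_\sigma)\ge\delta\}.
\]
\end{lem}

\begin{proof}
Take $p=2$ and $R=4$. In a bounded open set $O$ with $|O|\le\vartheta(\frac1{16})$ there are no bad indices. Lemma \ref{lower} with $\kappa=\frac12$ and Remark \ref{approx} then give
\begin{equation}\label{local}
E^\sigma g(X_{\tau_O^\sigma})\ge2^{-8}\big(H_Og(X_\sigma)\big)^2\qquad\text{for Borel }0\le g\le1 .
\end{equation}
Choose $r$ with $|B(0,2r)|=\vartheta(\frac1{16})$. To each $y$ assign a ball $B_y\supset B(y,r)$ of radius $2r$, in a Borel way and using countably many balls. Put $Qg(y)=H_{U\cap B_y}g(y)$. Let $\sigma_0=\sigma$, and let $\sigma_{n+1}$ be the first exit time after $\sigma_n$ from $U\cap B_y$, where $y=X_{\sigma_n}$. By \eqref{local}, Jensen's inequality and induction, there are numbers $\e_n>0$ with
\[
E^\sigma g(X_{\sigma_n})\ge\e_n\big(Q^ng(X_\sigma)\big)^{2^n}.
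\]
Started in $U$, the Markov chain with kernel $Q$ is a martingale in $\overline U$, and each step that ends in $U$ has length at least $r$. So it is still in $U$ after $n$ steps with probability at most $R_0^2/(nr^2)$. Fix $n$ for which this is at most $\delta/2$, and take $g=f1_{U^c}$. Then $Q^ng\ge H_Uf-\delta/2$, and therefore
\[
E^\sigma\big[f(X_{\tau_U^\sigma});\tau_U^\sigma<\infty\big]\ge\e_n(\delta/2)^{2^n}\qquad\text{on }\{H_Uf(X_\sigma)\ge\delta\}.
\]
Taking $f=1$, we see that $P(\tau_U^\sigma<\infty\,|\,\F_{\sigma+t})$ is bounded below uniformly in $t$. By L\'evy's zero-one law, $\tau_U^\sigma<\infty$ a.s.
\end{proof}

For \eqref{I2}, let $(e_t)_{t\le\tau_D}$ be positive, continuous and adapted, with $e_0=1$. We assume that there are $s>1$ and $K_0\ge1$ such that, for stopping times $\sigma\le\sigma'\le\tau_D$ and open $U\subset D$,
\begin{equation}\label{W}
E^\sigma(e_{\sigma'}/e_\sigma)^s\le K_0,\qquad E^\sigma\big|e_{\tau_U^\sigma}/e_\sigma-1\big|\le\e\ \text{ if }|U|\le\vartheta(\e).
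\end{equation}
Note that (S) remains true when $\vartheta$ is decreased.

\begin{lem}\label{upper}
If $\diam D\le R_0$, then \eqref{I2} holds with $C$ depending only on $d,p,R_0,\vartheta,s,K_0$.
\end{lem}

\begin{proof}
Take $u$ as in Remark \ref{approx}, normalized by $u(x)=1$. Let $\tau=\tau_D$ and $T_j=\tau\wedge\inf\{t:u(X_t)\ge R^j\}$ for $j\ge0$. We claim that, with $C_2\ge1$ independent of $R$,
\begin{equation}\label{climb}
E^{T_j}\big[e_{T_{j+1}}/e_{T_j};\,T_{j+1}<\tau\big]\le C_2/R\qquad\text{for good }j .
\end{equation}
Put $O=\{y\in D:u(y)<R^j\}$, and define
\[
\sigma_0=T_j,\qquad\sigma_n'=\tau_{U_j}^{\sigma_n},\qquad\sigma_{n+1}=\tau_O^{\sigma_n'},\qquad F_n=\{\sigma_n<T_{j+1}\}.
\]
All these times are at most $T_{j+1}$, and $u(X_{\sigma_n})=R^j$ on $F_n$. The events $F_n$ decrease, and by continuity only finitely many occur. If $T_{j+1}<\tau$, then for some $n$ the event $F_n$ occurs, $\sigma_n'=T_{j+1}$ and $u(X_{\sigma_n'})=R^{j+1}$.

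On $\{\sigma_n'<T_{j+1}\}$ we have $u(X_{\sigma_n'})=R^{j-1}$. Apply Lemma \ref{nondeg} in $O$ to $f=1-R^{-j}u$, with $\kappa=\kappa(\frac12,R_0)$. Since $f(X_{\sigma_{n+1}})=0$ on $F_{n+1}$, we get $P^{\sigma_n'}(F_{n+1})\le1-\kappa$. Hence $P^{T_j}(F_n)\le(1-\kappa)^n$. By \eqref{good}, Markov's inequality and \eqref{W},
\[
E^{\sigma_n}\big[e_{\sigma_n'}/e_{\sigma_n};\,u(X_{\sigma_n'})=R^{j+1}\big]\le2/R\qquad\text{on }F_n .
\]
By H\"older's inequality, the left side of \eqref{climb} is therefore at most
\[
\frac2R\sum_{n\ge0}E^{T_j}\big[e_{\sigma_n}/e_{T_j};F_n\big]\le\frac{2K_0}R\sum_{n\ge0}(1-\kappa)^{n(1-1/s)}.
\]
This proves the claim.

For bad $j$, the left side of \eqref{climb} is at most $K_0$. Hence $E[e_{T_j};T_j<\tau]\le(K_0R)^N(C_2/R)^j$. Since $u(X_\tau)\le R^{j+1}$ on $\{T_j<\tau=T_{j+1}\}$,
\[
E\big[e_\tau u^{1/p}(X_\tau)\big]\le K_0(K_0R)^N\sum_{j\ge0}R^{(j+1)/p}(C_2/R)^j .
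\]
Choose $R$ with $C_2R^{1/p-1}\le\frac12$, and use \eqref{bad}.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Assume {\rm(D)} or {\rm(K)}. For all $p>1$ and $R_0>0$ there is a constant $C$ with the following property. For every open set $D$ with $\diam D\le R_0$ and every starting point $X_0=x\in D$, the time $\tau_D$ is a.s.\ finite, and for all Borel $f\ge0$,
\begin{equation}\label{two}
Ef(X_{\tau_D})\le C\Big(\int f^p\,d\omega_D^x\Big)^{1/p},\qquad\int f\,d\omega_D^x\le C\big(Ef^p(X_{\tau_D})\big)^{1/p}.
\end{equation}
Consequently the law of $X_{\tau_D}$ is equivalent to $\omega_D^x$, and its density satisfies \eqref{intro} for every $q<\infty$. Apart from the exponent and $R_0$, the constants depend only on $d,\alpha,\Lambda,\eta$ under {\rm(D)}, and on $d,\mu$ under {\rm(K)}.
\end{thm}

\begin{proof}
Property (S) holds by Propositions \ref{SD} and \ref{SK}, and exit times are finite by Lemma \ref{nondeg}. The first inequality is Lemma \ref{upper} with $e\equiv1$.

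For the second, fix $R\ge4$ with $R^{p-1}\ge4$. The function $(u-R^{j-1})/R^{j+1}$ is harmonic in $U_j$, takes values in $[0,1]$ on $\overline{U_j}$, and is at least $\frac1{2R}$ where $u\ge R^j$. So Lemma \ref{nondeg} gives \eqref{nd} with $\kappa=\kappa(\frac1{2R},R_0)$. Now Lemma \ref{lower}, \eqref{bad} and Remark \ref{approx} give \eqref{I1}.

By \eqref{two}, the two measures are equivalent. By duality, $\int k^{p'}d\omega_D^x\le C^{p'}$ and $\int k^{1-p'}d\omega_D^x\le C^{p'}$, where $p'=p/(p-1)$ is arbitrarily large.
\end{proof}

\begin{cor}\label{holder}
Let $a=I$ and $X=x+W+A$, where $W$ is an $\F_t$-Brownian motion, $A$ is adapted, $A_0=0$, and the paths of $A$ are a.s.\ locally $\beta$-H\"older for some $\beta>\frac12$. If $D\ni x$ is bounded and open and $\omega_D^x(F)=0$, then $P(\tau_D<\infty,\ X_{\tau_D}\in F)=0$.
\end{cor}

\begin{proof}
Let $T_n$ be the infimum of the times $t$ for which the $\beta$-H\"older seminorm of $A$ on $[0,t]$ exceeds $n$. The process $x+W+A_{\cdot\wedge T_n}$ satisfies (D) with $\eta(r)=nr^{2\beta-1}$. It agrees with $X$ up to $T_n$, and $T_n\to\infty$.
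\end{proof}

Thus the theorems of Makarov \cite{Ma}, Jones and Wolff \cite{JW} and Bourgain \cite{Bo} on the dimension of harmonic measure hold for all these exit distributions. An example is the sum of $W$ and an independent fractional Brownian motion of index $H\in(\frac12,\frac34]$, which is not a semimartingale \cite{Ch}.

\begin{cor}\label{divform}
Let $a$ satisfy \eqref{coef}, and let $\widetilde\omega_D^x$ be the elliptic measure of $\dv(a\nabla)$. Then \eqref{two} holds with $\widetilde\omega_D^x$ in place of the law of $X_{\tau_D}$. In particular, $\widetilde\omega_D^x$ and $\omega_D^x$ are equivalent for every bounded open $D$.
\end{cor}

\begin{proof}
Suppose first that $a$ is smooth with bounded derivatives. The diffusion generated by $\frac12\dv(a\nabla)$ has the form $X=X_0+M+A$, with $M$ as in (D). We check \eqref{D} with $\eta(r)=Cr^\alpha$, where $C$ depends only on $d,\alpha,\Lambda$. By subadditivity it is enough to treat small $r$.

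In $S=B(y,r)$, let $\Phi$ vanish on $\partial S$ and be such that the components of $z+\Phi(z)$ solve $\dv(a\nabla\,\cdot)=0$. Then $\dv(a\nabla\Phi^i)=-\sum_j\partial_j(a_{ij}-a_{ij}(y))$. After rescaling, \cite[Theorems 8.16 and 8.33]{GT} give $r^{-1}|\Phi|+|\nabla\Phi|\le Cr^\alpha$. Start $X$ at $y$ and let $\sigma=\tau_S\wedge r^2$. By It\^o's formula,
\[
A_t=\Phi(y)-\Phi(X_t)+\int_0^t\nabla\Phi(X_s)\,dM_s,\qquad t\le\sigma .
\]
So $E_y\sup_{t\le\sigma}|A_t|\le Cr^{1+\alpha}$. As in Lemma \ref{onescale}, it follows that $E_y\sigma\ge cr^2$ for small $r$. Restart the construction at $\sigma$, and so on. The expected number of steps begun before time $r^2$ is at most $2/c$. This gives \eqref{D}, and hence \eqref{two}.

For general $a$, mollify; this preserves \eqref{coef}. In a smooth set with smooth data, the solutions of both Dirichlet problems converge, by the Schauder estimates and uniqueness. So \eqref{two} passes to the limit, and Remark \ref{approx} completes the proof.
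\end{proof}

\section{Case for $\nu\neq0$: the Dirichlet problem}

Assume (K), so that $Y$ is Brownian motion. Let $D$ be any bounded connected open set, and let $\nu,\rho\in\K_{d,1}$ have compact support; they may be zero. A \emph{weak solution} of $\mathcal Au=-\rho$ is a function $u\in C^1(D)$ that satisfies the equation in the sense of distributions. Put
\[
\tau=\tau_D,\qquad L=A^\nu,\qquad V=A^\rho,\qquad J=A^{|\nu|+|\rho|},\qquad e_t=\exp(L_t).
\]
As in \cite{YZ}, we assume that
\begin{equation}\label{gauge}
E_{x_0}e_\tau<\infty\qquad\text{for some }x_0\in D .
\end{equation}
Constants may now depend on $D,\nu,\rho$ as well.

By \eqref{gauss}, $\sup_xP_x(\tau>1)<1$, so $\sup_xE_xJ_\tau<\infty$. As in \eqref{low}, $\sup_xE_xJ_{\tau_U}\to0$ as $|U|\to0$. Khasminskii's lemma \cite[Section 3]{YZ} then gives
\begin{equation}\label{khas}
\sup_xE_xJ_\tau^n<\infty\ \text{ for all }n,\qquad\lim_{|U|\to0}\sup_xE_x\exp(2J_{\tau_U})=1 .
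\end{equation}
The next lemma is a form of the gauge and super gauge theorems \cite{CZ,CS}. We include a proof because $D$ is arbitrary.

\begin{lem}\label{gaugelem}
After decreasing $\vartheta$, \eqref{W} holds under $P_x$, uniformly in $x\in D$. Moreover $E_x\int_0^\tau e_t\,dJ_t\le CE_x[e_\tau J_\tau]\le C$.
\end{lem}

\begin{proof}
Let $g(x)=E_xe_\tau$. By Jensen's inequality $g\ge c>0$, and $E^\sigma e_\tau=e_\sigma g(X_\sigma)$ for $\sigma\le\tau$. Brownian motion from $x_0$ hits any compact $F\subset D$ of positive volume before leaving $D$ with positive probability. By Theorem \ref{main} in $D\setminus F$, so does $X$. Hence \eqref{gauge} forces $g<\infty$ a.e. Choose a compact $F\subset D$ on which $g$ is bounded and such that $|D\setminus F|$ is small. Stopping at $\tau_{D\setminus F}$ and using \eqref{khas} shows that $g$ is bounded.

Let $b>2\sup_xE_xJ_\tau$. Then $E_x[e_\tau;J_\tau<b]\ge e^{-b}/2\ge c_3g(x)$ for some $c_3>0$. The strong Markov property at the times when $J$ reaches $b,2b,\dots$ gives $E_x[e_\tau;J_\tau\ge nb]\le(1-c_3)^ng(x)$. So $E_x[e_\tau\exp(\delta J_\tau)]$ is bounded for some $\delta>0$. Since $e_{\sigma'}\le CE^{\sigma'}e_\tau$,
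\[
E^\sigma(e_{\sigma'}/e_\sigma)^{1+\delta}\le E^\sigma\big[(e_{\sigma'}/e_\sigma)\exp(\delta(J_{\sigma'}-J_\sigma))\big]\le CE_{X_\sigma}[e_\tau\exp(\delta J_\tau)]\le C .
\]
This is the first part of \eqref{W}, and the second follows from \eqref{khas}. The last assertion follows from $e_\sigma\le CE^\sigma e_\tau$ by optional projection.
\end{proof}

\begin{lem}\label{localsol}
{\rm(i)} If $w$ is a weak solution of $\mathcal Aw=0$ and $U\Subset D$, then $w(x)=E_x[e_{\tau_U}w(X_{\tau_U})]$ in $U$.

{\rm(ii)} Let $S$ be a ball, $f$ a bounded Borel function, and $\zeta\in\K_{d,1}$ compactly supported. Then $u(x)=E_x[f(X_{\tau_S})+A_{\tau_S}^\zeta]$ is a weak solution of $\frac12\Delta u+\mu\cdot\nabla u=-\zeta$ in $S$.
\end{lem}

\begin{proof}
(i) Let $\zeta$ be the restriction of $\nabla w\cdot\mu+w\nu$ to a compact neighbourhood of $\overline U$ in $D$. The mollifications satisfy $\frac12\Delta w_n=-\zeta_n$ on $\overline U$ for large $n$, and $w_n\to w$ in $C^1(\overline U)$. Apply It\^o's formula to $w_n(X)$ and let $n\to\infty$. Up to time $\tau_U$ we get
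\[
dw(X)=\nabla w(X)\cdot(dW+dA)-dA^\zeta=\nabla w(X)\cdot dW-w(X)\,dL .
\]
So $e_tw(X_t)$, stopped at $\tau_U$, is a local martingale. By \eqref{W} it is a uniformly integrable martingale.

(ii) For smooth $f$ this is \cite[Theorem 4.1]{YZ}. By a monotone class argument, it remains to show that the weak solutions $w$ of $\frac12\Delta w+\mu\cdot\nabla w=0$ with $|w|\le1$ are precompact in $C^1_{\rm loc}(S)$. On a ball $B(y,2r)\Subset S$, such a $w$ is the sum of a harmonic function and the Newtonian potential of $2\cdot1_{B(y,2r)}\nabla w\cdot\mu$. Hence
\[
|\nabla w(y)|\le C/r+CM^1_{|\mu|}(4r)\sup_{B(y,2r)}|\nabla w| .
\]
For a ball $S'\Subset S$, put $\delta(y)=\dist(y,\partial S')\wedge\delta_0$ and take $r=\delta(y)/4$. For small $\delta_0$ the last term is absorbed, giving $\sup_{S'}\delta|\nabla w|\le C$. The same decomposition and the Kato condition then show that the gradients are locally equicontinuous.
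\end{proof}

By Harnack's inequality, the space $L^p(\omega_D^x)$ does not depend on $x\in D$.

\begin{thm}\label{dirichlet}
Assume \eqref{gauge}. Let $1<p<\infty$ and $\varphi\in L^p(\omega_D^{x_0})$. Then
\[
u(x)=E_x\Big[e_\tau\varphi(X_\tau)+\int_0^\tau e_t\,dV_t\Big]
\]
is the unique weak solution of $\mathcal Au=-\rho$ such that, for every $x\in D$,
\begin{equation}\label{trace}
\lim_{t\uparrow\tau}u(Y_t)=\varphi(Y_\tau)\quad\PP_x\text{-a.s.},\qquad\sup_{t<\tau}|u(Y_t)|\in L^p(\PP_x).
\end{equation}
For each $q>1$,
\begin{equation}\label{dom}
|u|\le C_q\big(H_D|\varphi|^q\big)^{1/q}+C\qquad\text{in }D,
\end{equation}
where the last term is absent if $\rho=0$. If $\varphi$ is continuous, then $u(y)\to\varphi(\xi)$ as $y\to\xi$, for every $\xi\in\partial D$ that is regular for the Laplacian. In particular, if $D$ is Wiener regular, \eqref{bvp} has exactly one weak solution in $C(\overline D)$ for each $\varphi\in C(\partial D)$.
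\end{thm}

\begin{proof}
Lemmas \ref{upper} and \ref{gaugelem} show that $u$ is well defined and satisfies \eqref{dom}. So $u$ is locally bounded. Let $S\Subset D$ be a small ball and $\sigma=\tau_S$. The strong Markov property gives $u(x)=E_x[e_\sigma u(X_\sigma)+\int_0^\sigma e_t\,dV_t]$. As in \cite[Section 5]{YZ}, the Markov property and Fubini's theorem, justified by \eqref{khas}, yield
\begin{align*}
E_x\int_0^\sigma u(X_t)\,dL_t&=E_x\int_0^\sigma e_t^{-1}\Big(e_\sigma u(X_\sigma)+\int_t^\sigma e_s\,dV_s\Big)dL_t\\
&=E_x\Big[(e_\sigma-1)u(X_\sigma)+\int_0^\sigma(e_s-1)\,dV_s\Big].
\end{align*}
Thus $u(x)=E_x[u(X_\sigma)+A_\sigma^\zeta]$ with $\zeta=\rho+1_Su\nu$. By Lemma \ref{localsol}(ii), $u$ is a weak solution.

Let $\varphi$ be continuous and $\xi$ regular, and put $U=D\cap B(\xi,r)$. Then $\omega_U^y(\partial B(\xi,r))\to0$ as $y\to\xi$. By Theorem \ref{main}, $P_y(\tau_U<\tau)\to0$. Since $r$ is arbitrary, \eqref{khas} shows that $X_\tau\to\xi$ and $J_\tau\to0$ in $P_y$-probability. The variables $e_\tau$ and $e_\tau J_\tau$ are uniformly integrable by \eqref{W} and \eqref{khas}. With Lemma \ref{gaugelem}, this gives $u(y)\to\varphi(\xi)$.

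The irregular points form a polar set, so the limit in \eqref{trace} holds for continuous $\varphi$. By \eqref{dom} with $q<p$ and Doob's inequality, the maximal function in \eqref{trace} has $L^p(\PP_x)$ norm at most $C\|\varphi\|_{L^p(\omega_D^x)}$ when $\rho=0$. The term containing $\rho$ is bounded. By density, \eqref{trace} holds for all $\varphi\in L^p$.

Finally, let $w$ be the difference of two solutions satisfying \eqref{trace}, and let $D_n\Subset D$ increase to $D$. By Lemma \ref{localsol}(i) and Lemma \ref{upper} in $D_n$,
\[
|w(x)|^p\le C\,\EE_x|w(Y_{\tau_{D_n}})|^p ,
\]
with $C$ independent of $n$. The right side tends to $0$ by dominated convergence.
\end{proof}

\begin{rem}
Let $\rho=0$. By \eqref{dom}, a nontangential maximal estimate for the Laplacian in $L^{p_0}$ of any boundary measure implies the same estimate for $\mathcal A$ in $L^p$, for all $p>p_0$. For example, Dahlberg's estimate \cite{Da} in $L^p$ of surface measure, $p>2-\e(D)$, holds for $\mathcal A$ in every bounded Lipschitz domain satisfying \eqref{gauge}.
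\end{rem}

\section{Case for a non-Dini modulus}

Let $a=I$. For a Dini modulus $\eta$ and $d\ge3$, the growth bound $|\mu|(B(y,r))\le r^{d-1}\eta(r)$ implies the Kato condition. The following example shows that the Dini condition is needed both in this bound and in (D).

\begin{thm}\label{sharp}
Let $d\ge2$. Let $\eta>0$ be nondecreasing on $(0,1]$, with $\eta(r)/\sqrt r$ nonincreasing and $\int_0^1\eta(r)\,dr/r=\infty$. There are a ball $S$, a compact polar set $K\subset S$, and a smooth vector field $b$ on $D=S\setminus K$ such that:
\begin{enumerate}
\item[\rm(i)] $\int_{B(y,r)\cap D}|b|\le r^{d-1}\eta(r)$ for all $y$ and all $r\le1$;
\item[\rm(ii)] for $x\in D$, the solution of $X_t=x+W_t+\int_0^{t\wedge\tau_D}b(X_s)\,ds$ satisfies \eqref{D};
\item[\rm(iii)] $P_x(X_{\tau_D}\in K)>0$, although $\omega_D^x(K)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
We take the Doob transform of Brownian motion by an Evans potential. Put $\eta(r)=\eta(1)$ for $r>1$. Let $n_j$ be the largest power of $2$ not exceeding $\eta(1)/\eta(r_j)$. Then $n_0=1$ and $n_{j+1}/n_j\in\{1,2\}$. Starting from $[0,1]$, keep at each stage either the left half or both halves of every interval, so that $n_j$ closed intervals of length $r_j$ remain. Let $K'$ be the limit set, and let $\lambda'$ be the limit of the uniform distributions. Put $K=K'\times\{0\}\times[0,1]^{d-2}$, and let $\lambda$ be the product of $\lambda'$, $\delta_0$ and Lebesgue measure. Then $\lambda(B(y,r))\le Cr^{d-2}\eta(r)$ for all $y$ and $r$, and $\lambda(B(y,r))\ge cr^{d-2}\eta(r)$ for $y\in K$ and $r\le1$.

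Take a ball $S\supset K$. Let $G(y)=|y|^{2-d}$ if $d\ge3$, and $G(y)=\log(\diam S/|y|)$ if $d=2$. For a large constant $\Xi$, set
\[
h=\Xi+G*\lambda,\qquad b=\nabla h/h .
\]
The function $h$ is superharmonic, harmonic off $K$, and at least $\Xi$ on $\overline S$. It is infinite on $K$ because the Dini integral diverges, so $K$ is polar. Using $\eta(s)\le\eta(r)\sqrt{s/r}$ for $s\ge r$, we get
\[
\int_{B(y,r)}|\nabla h|\le Cr\lambda(B(y,2r))+Cr^d\int_r^\infty\lambda(B(y,s))s^{-d}\,ds\le Cr^{d-1}\eta(r).
\]
This gives (i) for large $\Xi$. Covering $\Rd$ by balls of radius $\sqrt t$, it also gives $\EE_y|\nabla h|(Y_t)\le Ct^{-1/2}\eta(\sqrt t)$.

Solve the equation in (ii) up to the limit $\tau_D$ of the exit times from compact subsets of $D$. This process is the $h$-transform of killed Brownian motion:
\[
E_y[f(X_t);t<\tau_D]=h(y)^{-1}\EE_y[(hf)(Y_t);t<\tau_D].
\]
Taking $f=1$ shows that $\tau_D<\infty$ a.s., since $h\in L^1(S)$. Taking $f=|b|$ gives
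\[
E_y\int_0^{r^2\wedge\tau_D}|b|(X_t)\,dt\le C\Xi^{-1}r\eta(r).
\]
So $X$ extends continuously to $\tau_D$ and beyond, and (ii) follows from the Markov property for large $\Xi$. Finally, stopping at distance $1/n$ from $K$ and letting $n\to\infty$, we get
\[
P_x(X_{\tau_D}\in\partial S)\le H_Sh(x)/h(x)<1,
\]
because $h-H_Sh$ is a nonzero Green potential in $S$. This proves (iii).
\end{proof}

\begin{rem}
Theorem \ref{main} fails for $p=1$, even for a constant drift of length one in $\mathbb R^3$. Otherwise Girsanov's formula would give $\EE_x[e^{-\tau_U/2}h(Y_{\tau_U})]\ge ch(x)$ for every positive harmonic $h$ in a bounded domain $D$ and all $x\in U\Subset D$. By the Markov property, the $h$-process in $D$ would then have finite expected lifetime. This contradicts the three-dimensional example of \cite{CM}.
\end{rem}

\end{document}
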